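# A Short Proof of the Smoothed Satisfaction of Voting Axioms

Claude

*Autonomous unpublished manuscript*

## Abstract

Xia (2021) determined the smoothed probability that positional scoring rules and score-based elimination rules satisfy the *Condorcet criterion*. Depending on the set of distributions available to the adversary, it is $1$, $1-\exp(-\Theta(n))$, $\Theta(n^{-1/2})$, $\exp(-\Theta(n))$, or bounded away from both $0$ and $1$. He also proved that many rules satisfy *participation* with probability $1-\Theta(n^{-1/2})$. We give short, self-contained proofs of these theorems. The only outside estimates used are the inequalities of Markov and Hoeffding and Stirling's formula. The proofs also apply to real scoring vectors, and for positional scoring rules they lower the required number of voters from $8m+49$ to $21$, where $m$ is the number of alternatives.

## 1 Introduction

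A voting rule that fails an axiom may fail it often or almost never. The smoothed framework of [2] tells these situations apart. An adversary gives each of $n$ agents a distribution over rankings, taken from a set $\Pi$, and the agents then vote independently. The *smoothed satisfaction* of an axiom $Y$ under a rule $r$ is
$$\widetilde Y^{\min}_\Pi(r,n)=\inf_{\vec\pi\in\Pi^n}\Pr_{P\sim\vec\pi}(r\text{ satisfies }Y\text{ at }P).$$

Xia [1] found the order of this quantity for the Condorcet criterion (CC) and for participation (Par). For CC, the answer depends only on the winners and the majority relations of the distributions in the convex hull of $\Pi$.

**Example 1.** Let $\Pi=\{\pi\}$, where $\pi$ gives the rankings $123,132,231,321,213,312$ the probabilities $0.2,0.2,0.25,0.25,0.05,0.05$. At $\pi$, alternative $1$ wins under plurality, while $2$ and $3$ both beat $1$ and tie with each other. With high probability, CC holds only if this tie is exact in the sampled profile. The satisfaction of CC is $\Theta(n^{-1/2})$ for even $n$ and $\exp(-\Theta(n))$ for odd $n$.

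The proof in [1] is much longer than such examples suggest. It starts from a general theorem on random histograms in polyhedra [3]. It then decomposes each rule into polyhedra, finds which of them contain a profile of $n$ votes, and computes the dimensions of their characteristic cones. This raises a question.

**Can the characterization be proved directly?**

### 1.1 Our Contributions

We give a direct proof that covers every case of the characterization.

**First, smoothed CC (Theorems 1 and 2).** Margins and score differences are linear in the profile. Suppose some of them are nonnegative at the expected profile, and some vector makes all of them positive. Then a fluctuation of order $\sqrt n$ in the direction of that vector makes them positive with constant probability. This applies at the adversary's own expected profile, so we never have to track how close it lies to a boundary. What remains is to write down a few vectors.

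**Second, smoothed Par (Theorem 3).** We reverse votes one at a time. If the winner becomes worse for the new votes, participation fails somewhere along the way. We do not need to locate that profile, so the argument has no cases for parity or tie-breaking. Together with the upper bound, this gives Theorems 3–6 of [1].

| Ingredient of [1] | Replacement here |
|---|---|
| Polyhedron theorem of [3] and the categorization lemma | Stirling's formula and counting points in a box (Lemmas 1 and 2) |
| Signatures, minimal continuity, activation graphs, cone dimensions | Explicit perturbation vectors (Lemmas 3 and 4) |
| A tied $n$-profile for each rule and each parity | Two arguments by vote reversal (Appendix C) |

We neither use nor reprove the general polyhedral lemmas of [1, 3].

### 1.2 Related Work and Discussions

**Smoothed CC and Par.** The characterizations, including the conditions that separate the cases, are due to Xia [1]. Flanigan, Halpern, and Psomas [5] gave simple arguments, in a slightly narrower model, for two of the phenomena: violations that fill an open region survive noise, and violations confined near hyperplanes are rare. The full characterization also needs the boundary cases and matching lower bounds.

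**Probabilistic tools.** The pointwise bound in Lemma 1(c) is essentially [3, Lemma 1], whose proof goes through an extremal reduction to boundedly many types of agents. We prove it by splitting off a uniform part of each vote. Such splitting goes back to Kolmogorov and McDonald (see [12]), and Xia uses similar two-stage sampling for anti-concentration [2].

**Constructions of profiles.** The vectors in Lemma 3 are versions of Saari's basic profiles [8] and McGarvey's construction [7]. Our eleven-vote profile adds one voter of each type to the seven-vote example of Fishburn [6], and variants of it for three alternatives are well known. Two observations come from [1]: negating a profile links CC to the Condorcet loser criterion, and ties can be broken to avoid a Condorcet winner except in two situations.

**Participation.** The link with vote reversal is due to Sanver and Zwicker [10]; see also Peters [11]. The tournament in Appendix C and the argument around it are adapted from Moulin [9]. Scaling such an argument by $\sqrt n$ and counting the violations is the method of Xia [4], who already obtained the lower bound for rules that satisfy CC. We include a short version for anonymous rules and apply the same count to elimination rules. No-show paradoxes of three-alternative runoff rules were studied in [14].

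## 2 Preliminaries

Fix the alternatives $\mathcal A=\{1,\dots,m\}$ with $m\ge3$, and let $q=m!$. The *histogram* of a profile is the vector in $\mathbb R^q$ that counts each ranking. We write $e_R$ for the histogram of the single vote $R$, $\mathrm{Rev}(R)$ for the reverse of $R$, $u$ for the uniform distribution, and $\|\cdot\|$ for the maximum norm. Margins and scores are linear in the histogram. The notions below that are built from them therefore make sense for every $x\in\mathbb R^q$, even with negative entries.

**Margins and Condorcet winners.** The *margin* $w_{ab}(x)$ is the weight of the rankings with $a\succ b$ minus the weight of those with $b\succ a$. Alternative $a$ is the *Condorcet winner* if $w_{ac}(x)>0$ for all $c\ne a$. It is a *weak Condorcet winner*, written $a\in\mathrm{WCW}(x)$, if $w_{ac}(x)\ge0$ for all $c\neq a$. Two alternatives are *almost Condorcet winners* if they tie with each other and both beat all the rest.

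**Positional scoring rules.** A scoring vector is a real vector $s_1\ge\dots\ge s_k$ with $s_1>s_k$. An alternative receives $s_i$ points from each vote that ranks it $i$-th. The associated rule $\bar r$ selects all alternatives of highest score.

**Multi-round score-based elimination (MRSE) rules.** An MRSE rule $\bar r=(\bar r_2,\dots,\bar r_m)$ has one scoring rule for each number of remaining alternatives. When the set $B$ remains, it removes an alternative of lowest $\bar r_{|B|}$-score in the profile restricted to $B$. An *elimination order* at $x$ is a list $O=(o_1,\dots,o_m)$ such that each $o_i$ with $i<m$ has lowest score in $O_i=\{o_i,\dots,o_m\}$. The winners are the last entries of the elimination orders.

**Refinements and generalized scoring rules.** A *refinement* $r$ of $\bar r$ selects a nonempty subset of $\bar r(P)$ at each profile $P$, in any manner. A *generalized scoring rule (GSR)* selects one winner, determined by the signs of finitely many linear forms in the histogram.

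**Axioms of voting.** A rule satisfies CC at $P$ if $P$ has no Condorcet winner or the rule's winners include it. A single-winner rule satisfies Par at $P$ if no agent strictly prefers the winner obtained by deleting her vote. A scoring rule satisfies the *Condorcet loser criterion* (CL) if an alternative that loses every pairwise contest is never among its winners.

**The model.** Throughout, $\Pi$ is nonempty, *closed*, and *strictly positive*: every $\pi\in\Pi$ gives every ranking probability at least $\epsilon$, where we may take $0<\epsilon<1/q$. Its convex hull $\mathrm{CH}(\Pi)$ is compact. Asymptotic notation refers to $n\to\infty$, with constants that may depend on $m$, $\Pi$, and the rule.

## 3 The Smoothed Satisfaction of CC and Par

Following [1], we call a distribution $\pi$

- **RD** (robust dissatisfaction) if it has a Condorcet winner outside $\bar r(\pi)$;
- **NRS** (non-robust satisfaction) if it has two almost Condorcet winners, both outside $\bar r(\pi)$.

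We say that *RD occurs* if some $\pi\in\mathrm{CH}(\Pi)$ is RD, and likewise for NRS.

**Theorem 1 (Smoothed CC: positional scoring rules).** *Let $r$ be a refinement of a positional scoring rule $\bar r$. For $n\ge21$,*
$$\widetilde{\mathrm{CC}}^{\min}_\Pi(r,n)=\begin{cases}
1-\exp(-\Theta(n))&\text{if }|\mathrm{WCW}(\pi)|\cdot|\bar r(\pi)\cup\mathrm{WCW}(\pi)|\le1\text{ for all }\pi\in\mathrm{CH}(\Pi),\\
\Theta(n^{-1/2})&\text{if }n\text{ is even, NRS occurs, and RD does not},\\
\exp(-\Theta(n))&\text{if RD occurs, or if }n\text{ is odd and NRS occurs},\\
\Theta(1)\text{ and }1-\Theta(1)&\text{otherwise.}
\end{cases}$$

**Theorem 2 (Smoothed CC: MRSE rules).** *Let $r$ be a refinement of an MRSE rule $\bar r$. If every $\bar r_k$ satisfies CL, then $\widetilde{\mathrm{CC}}^{\min}_\Pi(r,n)=1$ for all $n$. Otherwise, the four cases of Theorem 1 hold for large $n$, with the condition of the first case replaced by the following one:*

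> *for every $\pi\in\mathrm{CH}(\Pi)$, every elimination order $O$ at $\pi$, and every $i<m$ with $o_i\in\mathrm{WCW}(\pi)$, the rule $\bar r_{m+1-i}$ satisfies CL.*

**Generality.** These are Theorems 1 and 2 of [1] for both parities of $n$, without the assumption of integer scores. The rates in Theorem 2 have to be read for large $n$, as they are in the proof in [1]. For instance, single transferable vote never violates CC with two voters.

**Proof sketch.** The random histogram stays close to its mean, which gives the exponential upper bounds. An exact pairwise tie has probability $O(n^{-1/2})$, and it is impossible for odd $n$. Every profile has probability at least $\epsilon^n$, which gives the exponential lower bounds. All other lower bounds come from Lemma 2 below. The full proof is in Appendix B.

**Theorem 3 (Smoothed Par).** *Suppose $u\in\mathrm{CH}(\Pi)$. Let $r$ be a GSR that either refines an MRSE rule, with $m\ge3$, or satisfies CC at every profile, with $m\ge4$. For large $n$,*
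$$\widetilde{\mathrm{Par}}^{\min}_\Pi(r,n)=1-\Theta(n^{-1/2}).$$

Maximin, ranked pairs, Schulze, Copeland, and the Condorcetified scoring rules all select the Condorcet winner alone when it exists. Theorem 3 therefore contains Theorems 3–6 as stated in Section 3 of [1]. Its proof is in Appendix C.

## 4 Beyond CC and Par: The Perturbation Lemma

The two lemmas of this section do not involve a voting rule. Let $X$ be the histogram of a profile drawn from $\vec\pi=(\pi_1,\dots,\pi_n)\in\Pi^n$, and let $\mu=\sum_j\pi_j$ be its mean. Let $\Lambda_n$ be the set of integer vectors in $\mathbb R^q$ with coordinate sum $n$.

We say that $\vec\pi$ *tracks* a distribution $\pi$ if $\|\mu-n\pi\|\le\sqrt n$. Every $\vec\pi$ tracks its own average, which lies in $\mathrm{CH}(\Pi)$. Conversely, each fixed $\pi\in\mathrm{CH}(\Pi)$ is tracked by some $\vec\pi\in\Pi^n$ for large $n$. To see this, write $\pi$ as a finite mixture of members of $\Pi$, and allot the agents in those proportions, up to rounding.

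In both lemmas $\vec\pi$ tracks $\pi$, and **the bounds are uniform in $\vec\pi$ and $\pi$**.

**Lemma 1 (Three estimates).** *Fix $\delta,L>0$ and a linear form $h$ that is not constant on the vectors $e_R$.*

- **(a)** $\Pr(\|X/n-\pi\|>\delta)\le\exp(-\Omega(n))$.
- **(b)** $\Pr(|h(X)|\le L)=O(n^{-1/2})$.
- **(c)** $\Pr(X=x)=\Omega(n^{-(q-1)/2})$, *uniformly over $x\in\Lambda_n$ with $\|x-n\pi\|\le L\sqrt n$.*

For a finite set $H$ of linear forms, $H(x)>0$ means that all of them are positive at $x$. We define $H(x)\ge0$ similarly.

**Lemma 2 (Perturbation lemma).** *Fix a finite set $H$ of linear forms that vanish at $u$, and a vector $v$ with $H(v)>0$. Suppose $H(\pi)\ge0$.*

- **(a)** $\Pr(H(X)>0)=\Omega(1)$.
- **(b)** *If $n$ is even and $w_{ab}(\pi)=w_{ab}(v)=0$, then* $\Pr(H(X)>0\text{ and }w_{ab}(X)=0)=\Omega(n^{-1/2})$.

Both lemmas are proved in Appendix A.

## 5 Future Work

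Our constants deteriorate quickly with $m$, because we count points in a space of dimension $m!-1$. The events themselves involve only margins and scores. It would be interesting to work in that smaller space and obtain useful bounds when $m$ grows with $n$.

## Appendix A. Materials for Section 4: The Perturbation Lemma

We use Stirling's formula, $k!=\Theta(\sqrt k\,(k/e)^k)$ for $k\ge1$. We also use Hoeffding's inequality [13]: a sum of $n$ independent $[0,1]$-valued variables differs from its mean by at least $t$ with probability at most $2e^{-2t^2/n}$.

### A.1 Proof of Lemma 1

**(a)** Apply Hoeffding's inequality to each coordinate of $X$.

**(b)** Choose $R,R'$ with $h(e_R)\ne h(e_{R'})$. Both rankings have probability at least $\epsilon$ under each $\pi_j$. So we can generate each vote by tossing a fair coin between $R$ and $R'$ with probability $2\epsilon$, and otherwise drawing from a residual distribution.

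Condition on the set of $N$ agents who toss the coin and on the other votes. Then $h(X)$ is a constant plus a fixed nonzero multiple of a $\mathrm{Bin}(N,1/2)$ variable. Only $O(1)$ values of this variable give $|h(X)|\le L$, and each has probability $O((N+1)^{-1/2})$. Finally, $N\ge\epsilon n$ except with exponentially small probability.

**(c)** Write $\pi_j=q\epsilon\,u+(1-q\epsilon)\nu_j$, where $\nu_j$ is a distribution. Thus each agent is independently *free* with probability $q\epsilon$. A free agent votes uniformly, and otherwise agent $j$ votes according to $\nu_j$. Let $N$ be the number of free agents and $Y$ the histogram of the other votes.

The vector $Y+Nu$ is a sum of $n$ independent random probability vectors, and its mean is $\mu$. Hence $\mathbb E\|Y+Nu-\mu\|_2^2\le n$. By the inequalities of Markov and Hoeffding, for large $n$ the event
$$\|Y+Nu-\mu\|\le2\sqrt n\quad\text{and}\quad N\ge q\epsilon n/2$$
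has probability at least $1/2$. Condition on any $N$ and $Y$ in this event.

We have $X=x$ exactly when the free votes have histogram $z=x-Y$. This is an integer vector with sum $N$, and $\|z-Nu\|\le(L+3)\sqrt n$. In particular, its entries are positive for large $n$. By Stirling's formula, its probability is
$$\frac{N!}{\prod_R z_R!}\,q^{-N}=\Theta\!\left(\frac{\sqrt N}{\prod_R\sqrt{z_R}}\right)\exp\Big(-\sum_R z_R\ln\frac{qz_R}{N}\Big).$$
The first factor is $\Omega(n^{-(q-1)/2})$, since $z_R\le N\le n$. For the second, $\ln t\le t-1$ gives
$$\sum_R z_R\ln\frac{qz_R}N\le\frac qN\sum_R\Big(z_R-\frac Nq\Big)^2=O(1).\qquad\square$$

### A.2 Proof of Lemma 2

Put $\ell=\lfloor\sqrt n\rfloor$. For $\rho>0$ and a vector $v$ with coordinate sum zero, define the box
$$Q(v,\rho)=\{x\in\Lambda_n:\|x-n\pi-\ell v\|\le\rho\ell\}.$$
Choose all coordinates but one to be integers within $\rho\ell/q$ of those of the center $n\pi+\ell v$, and let the sum determine the last one. The resulting point is in the box, so
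$$|Q(v,\rho)|=\Omega(n^{(q-1)/2}).\tag{1}$$

**(a)** Subtracting a multiple of $u$, we may assume that the given $v$ has sum zero. Choose $\rho$ so that $H(v')>0$ whenever $\|v'-v\|\le\rho$. Each $x\in Q(v,\rho)$ equals $n\pi+\ell v'$ for such a $v'$, so $H(x)>0$. Now combine (1) with Lemma 1(c).

**(b)** Split the coordinates into those with $a\succ b$ and those with $b\succ a$. At the center of the same box, each group sums to the integer $n/2$. Choose all but one coordinate *in each group* as above, and let the group's sum $n/2$ determine the last one. This gives $\Omega(n^{(q-2)/2})$ points of the box with $w_{ab}=0$. Apply Lemma 1(c) again. $\square$

## Appendix B. Materials for Section 3: Smoothed Condorcet Criterion

Fix a positional scoring rule or an MRSE rule $\bar r$, and a refinement $r$.

### B.1 Lemma 3 and Its Proof

Let $\Delta^B_{ab}(x)$ be the score of $a$ minus the score of $b$ when $x$ is restricted to $B\ni a,b$. For a positional scoring rule, $B=\mathcal A$. For an MRSE rule, the scores are those of $\bar r_{|B|}$. We call these forms, and the margin $w_{ab}$, the *comparisons of $a$ with $b$*. By symmetry, they all vanish at $u$.

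Let $t_c$ be the uniform distribution on the rankings with $c$ first. For $\lambda\in\mathbb R^m$ and $a\neq b$, put
$$\beta(\lambda)=\sum_c\lambda_ct_c,\qquad\kappa_{ab}=e_{[a\succ b\succ\text{others}]}-e_{[b\succ a\succ\text{others}]},$$
with the other alternatives in the same order in both votes.

**Lemma 3 (Perturbation vectors).**

- **(a)** *At $\beta(\lambda)$, each comparison of $a$ with $b$ equals $\gamma(\lambda_a-\lambda_b)$, where $\gamma>0$ does not depend on $\lambda$. For margins, $\gamma=1$.*
- **(b)** *At $\kappa_{ab}$, we have $w_{ab}=2$, and every other pair is tied.*

*Proof.* For $c\notin\{a,b\}$, the comparison vanishes at $t_c$ by symmetry. At $t_a$ a margin equals $1$, and a score difference equals $s_1-(s_2+\dots+s_k)/(k-1)>0$. At $t_b$ the signs are reversed. Part (b) is immediate. $\square$

### B.2 Lemma 4 and Its Proof

Define two sets of vectors:

- $\mathrm{Sat}$ contains those that have no Condorcet winner, and those whose Condorcet winner is the only winner under $\bar r$.
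- $\mathrm{Vio}$ contains those whose Condorcet winner is not a winner under $\bar r$.

The refinement $r$ satisfies CC on $\mathrm{Sat}$ and violates it on $\mathrm{Vio}$.

We say that $\pi$ *borders* a set $E$ if there is a set $H$ of comparisons with
$$H(\pi)\ge0\quad\text{and}\quad\emptyset\ne\{x:H(x)>0\}\subseteq E.$$
There are only finitely many sets of comparisons, so Lemma 2(a) gives
$$\Pr(X\in E)=\Omega(1),\ \text{ uniformly over all }\vec\pi\text{ that track a distribution bordering }E.\tag{2}$$

Call a vector $x$ *unsafe* in the following cases.

- For a positional scoring rule: there are distinct $a\in\mathrm{WCW}(x)$ and $b\in\bar r(x)$.
- For an MRSE rule: there are an elimination order $O$ at $x$ and an index $i<m$ such that $o_i\in\mathrm{WCW}(x)$ and $\bar r_{m+1-i}$ fails CL.

In both theorems, the condition for the case $1-\exp(-\Theta(n))$ says exactly that no member of $\mathrm{CH}(\Pi)$ is unsafe.

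**Lemma 4.**

- **(a)** *The unsafe vectors form a closed set, invariant under positive scaling. It contains the histogram of every profile at which $r$ violates CC.*
- **(b)** *Every unsafe distribution borders $\mathrm{Vio}$.*
- **(c)** *Every distribution that is neither RD nor NRS borders $\mathrm{Sat}$.*

*Proof of (a).* The set is a finite union of sets of the form $\{x:H(x)\ge0\}$, which gives the first claim.

If $r$ violates CC at $P$, then $\bar r(P)$ contains an alternative other than the Condorcet winner $a$. For a positional scoring rule, this is all we need.

For an MRSE rule, some elimination order removes $a$ from a set $B$. In the restriction of $P$ to $B$, alternative $a$ is the Condorcet winner and has lowest score. Subtract this restricted profile from many copies of the set of all rankings of $B$. In the resulting profile, $a$ loses every pairwise contest and has highest score. So $\bar r_{|B|}$ fails CL.

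*Proof of (b) for positional scoring rules.* Let $a\ne b$ witness that $\pi$ is unsafe, and take
$$H=\{w_{ac}:c\ne a\}\cup\{\Delta^{\mathcal A}_{ba}\}.$$
Then $H(\pi)\ge0$, and $H(x)>0$ implies $x\in\mathrm{Vio}$. Fix a third alternative $d$ and consider the eleven votes
$$4\times[a\succ b\succ\cdots],\quad2\times[b\succ a\succ\cdots],\quad2\times[d\succ a\succ\cdots\succ b],\quad3\times[b\succ\cdots\succ a].\tag{3}$$
At least six of them prefer $a$ to any given rival, and
$$\Delta^{\mathcal A}_{ba}=-2(s_1-s_2)-2(s_2-s_m)+3(s_1-s_m)=s_1-s_m>0.$$
So $H$ is positive at this profile.

*Proof of (b) for MRSE rules.* Let $O$ and $i$ witness that $\pi$ is unsafe. Put $a=o_i$ and $B=O_i$, and take
$$H=\{w_{ac}:c\ne a\}\cup\{\Delta^{O_k}_{o_jo_k}:k\le i,\ j>k\}.$$
Then $H(\pi)\ge0$. If $H(x)>0$, then $a$ is the Condorcet winner and is necessarily removed in round $i$, so $x\in\mathrm{Vio}$.

Since $\bar r_{|B|}$ fails CL, there is a profile on $B$ in which $a$ loses every pairwise contest and has highest score. Extend its votes to $\mathcal A$ arbitrarily, and let $y$ be the negative of its histogram. Then $w_{ac}(y)>0$ and $\Delta^B_{ca}(y)\ge0$ for all $c\in B\setminus\{a\}$. Set
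$$\lambda_c=0\ \ (c\in B\setminus\{a\}),\qquad\lambda_a=-\delta,\qquad\lambda_{o_k}=-M(i-k)\ \ (k<i).$$
Apply Lemma 3(a) at $y+\beta(\lambda)$. For small $\delta>0$, the members of $H$ that compare two alternatives of $B$ are positive. For large $M$, so are the remaining members.

*Proof of (c).* Let $W=\mathrm{WCW}(\pi)$. There are two cases.

**Case 1: $\pi$ has a Condorcet winner or two almost Condorcet winners.** Since $\pi$ is neither RD nor NRS, some $a\in W$ lies in $\bar r(\pi)$. Let $H$ consist of the margins $w_{ac}$ for $c\neq a$, together with the score differences that certify that $a$ wins:

- for a positional scoring rule, $\Delta^{\mathcal A}_{ac}$ for $c\neq a$;
- for an MRSE rule, $\Delta^{O_k}_{o_jo_k}$ for $k<j$, where $O$ is an elimination order at $\pi$ that ends in $a$.

Then $H(\pi)\ge0$. If $H(x)>0$, then $a$ is both the Condorcet winner and the only winner. By Lemma 3(a), $H(\beta(\lambda))>0$ when $\lambda_a$ is strictly largest and, for an MRSE rule, $\lambda$ strictly increases along $O$.

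**Case 2: $\pi$ has neither.** We assign to each alternative $c$ a rival $f(c)\neq c$ with $w_{f(c)c}(\pi)\ge0$.

- If $c\notin W$, let $f(c)$ strictly beat $c$.
- If $|W|\ge3$, let $f$ permute $W$ in a single cycle.
- If $|W|\in\{1,2\}$, then by the assumption of this case some $a\in W$ is tied with some $d\notin W$. Put $f(a)=d$. If $W=\{a,b\}$, also put $f(b)=a$.

We never have $f(f(c))=c$. Indeed, such a pair would be tied, so it would lie in $W$, where the construction excludes it. Thus the pairs $\{c,f(c)\}$ are distinct. By Lemma 3(b), $H=\{w_{f(c)c}:c\in\mathcal A\}$ is positive at $\sum_c\kappa_{f(c)c}$. We have $H(\pi)\ge0$, and no $x$ with $H(x)>0$ has a Condorcet winner. $\square$

### B.3 Proof of Theorems 1 and 2

If every round of an MRSE rule satisfies CL, then no vector is unsafe, and $r$ always satisfies CC by Lemma 4(a). Exclude this case from now on, and write $S=\widetilde{\mathrm{CC}}^{\min}_\Pi(r,n)$.

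**Step 1: If $\mathrm{CH}(\Pi)$ has no unsafe member, then $1-S\le\exp(-\Omega(n))$.** The compact set $\mathrm{CH}(\Pi)$ is at positive distance from the closed set of unsafe vectors. Apply Lemmas 4(a) and 1(a), with $\pi$ the average of $\vec\pi$.

**Step 2: If $\mathrm{CH}(\Pi)$ has an unsafe member, then $1-S=\Omega(1)$.** Let the adversary track that member, and apply Lemma 4(b) and (2).

**Step 3: Upper bounds on $S$.** Let the adversary track a distribution $\pi$ that is RD or NRS. For each $a$, the set $\{x:a\in\bar r(x)\}$ is closed. So for $x$ near $\pi$ we have $\bar r(x)\subseteq\bar r(\pi)$, and the positive margins of $\pi$ remain positive at $x$.

If $\pi$ is RD, all such $x$ lie in $\mathrm{Vio}$. Lemma 1(a) then gives $S\le\exp(-\Omega(n))$.

If $\pi$ is NRS with almost Condorcet winners $a,b$, all such $x$ with $w_{ab}(x)\ne0$ lie in $\mathrm{Vio}$. Hence
$$S\le\Pr(w_{ab}(X)=0)+\exp(-\Omega(n)).$$
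The first term is $O(n^{-1/2})$ by Lemma 1(b), and it is zero for odd $n$.

**Step 4: Lower bounds on $S$.** Suppose RD does not occur. Take any $\vec\pi\in\Pi^n$, and let $\pi$ be its average. If $\pi$ is not NRS, then $\Pr(X\in\mathrm{Sat})=\Omega(1)$ by Lemma 4(c) and (2).

Suppose instead that $\pi$ is NRS with almost Condorcet winners $a,b$, and that $n$ is even. Apply Lemma 2(b) with $H=\{w_{ac}:c\ne a,b\}$ and $v=t_a+t_b$. With probability $\Omega(n^{-1/2})$, alternative $a$ ties with $b$ and beats all others, so there is no Condorcet winner.

These bounds are uniform in $\vec\pi$. Therefore $S=\Omega(1)$ if neither RD nor NRS occurs, and $S=\Omega(n^{-1/2})$ if RD does not occur and $n$ is even.

**Step 5: $\epsilon^n\le S\le1-\epsilon^n$.** Every $n$-profile has probability at least $\epsilon^n$ under every $\vec\pi$. It suffices to find one that satisfies CC and one that violates it.

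For $n\ge2$, take pairs of opposite votes. If $n$ is odd, include also the three votes
$$[1\succ2\succ3\succ\text{others}],\quad[2\succ3\succ1\succ\text{others}],\quad[3\succ1\succ2\succ\text{others}].\tag{4}$$
This profile has no Condorcet winner, so it satisfies CC.

For a positional scoring rule, take one or two copies of (3) and add pairs of votes $[a\succ b\succ\cdots]$ and $[b\succ a\succ\cdots]$. This gives a violation for every $n\ge21$. For an MRSE rule with a round that fails CL, the distribution $u$ is unsafe. Step 2 applied to $\{u\}$ then shows that a violation exists for every large $n$.

**Conclusion.** The four cases follow as shown below.

| Case | Lower bound on $S$ | Upper bound on $S$ |
|---|---|---|
| $1-\exp(-\Theta(n))$ | Step 1 | Step 5 |
| $\Theta(n^{-1/2})$ | Step 4 | Step 3 |
| $\exp(-\Theta(n))$ | Step 5 | Step 3 |
| $\Theta(1)$ and $1-\Theta(1)$ | Step 4 | Step 2 |

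In the last row, the failure of the other three conditions means that $\mathrm{CH}(\Pi)$ has an unsafe member and that neither RD nor NRS occurs. For Theorem 1, Step 5 gives $0<S<1$ for each $n\ge21$, so the constants can be adjusted to cover all these $n$. $\square$

## Appendix C. Materials for Section 3: Smoothed Participation

We prove Theorem 3. Let $V$ be the set of histograms of $n$-profiles at which $r$ violates Par.

**Step 1: Violations have probability $O(n^{-1/2})$.** If deleting a vote changes the winner, it changes the sign of one of the forms $h$ that define $r$. This forces $|h(X)|\le\max_R|h(e_R)|$. A form that is constant on the $e_R$ has the same sign on all nonempty profiles, so it cannot be responsible. Apply Lemma 1(b) to each of the other forms.

**Step 2: Reversing votes.** Put $z_R=e_R-e_{\mathrm{Rev}(R)}$. If $x$ and $x+z_R$ are histograms of $n$-profiles outside $V$, then participation at each of them gives
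$$r(x+z_R)\succeq_R r(x-e_{\mathrm{Rev}(R)})\succeq_R r(x).$$
So along a path $x,x+z_R,\dots,x+kz_R$ that avoids $V$, the winner can only move up in $R$.

**Step 3: Counting.** Let the adversary track $u$, and use the boxes $Q(v,\rho)$ of Appendix A.2 with $\pi=u$ and $\ell=\lfloor\sqrt n\rfloor$. For large $n$, every point of $\Lambda_n$ within $O(\sqrt n)$ of $nu$ is a histogram.

We will find fixed $v,\rho$ and a set $F\subseteq\Lambda_0$ of $O(\sqrt n)$ vectors, each of norm $O(\sqrt n)$, such that
$$(x+F)\cap V\ne\emptyset\quad\text{for every }x\in Q(v,\rho).\tag{5}$$
Each point of $V$ serves at most $|F|$ points $x$. By (1), $V$ then has $\Omega(n^{(q-2)/2})$ points within $O(\sqrt n)$ of $nu$. Lemma 1(c) gives $\Pr(X\in V)=\Omega(n^{-1/2})$, as required. It remains to establish (5).

**Step 4: MRSE rules.** Let $C$ be the histogram of (4), and let $B=\{1,2,3\}$. At $C$, the three scores within $B$ are equal, and $w_{12}=w_{31}=1$. Put $v_0=C+\beta(\lambda)$, where
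$$\lambda_1=\tfrac12,\qquad\lambda_2=\lambda_3=0,\qquad\lambda_c=-Mc\quad(c\ge4),$$
and subtract a multiple of $u$ to make the sum of $v_0$ zero. For large $M$, Lemma 3(a) shows that the following hold at $v_0$ and at all nearby vectors:

- alternatives $m,\dots,4$ are removed first, without ties;
- alternative $1$ has strictly highest score within $B$;
- $1$ beats $2$, and $3$ beats $1$.

So near $v_0$ the winner is $1$ if $\Delta^B_{32}<0$, and it is $3$ if $\Delta^B_{32}>0$. Also, $\Delta^B_{32}(v_0)=0$.

For $R=[1\succ3\succ2\succ\text{others}]$ we have $\Delta^B_{32}(z_R)=s_1-s_3>0$, where $s$ is the scoring vector of $\bar r_3$. Fix a large constant $t$. Then the only winner is $1$ near $tv_0-z_R$, and it is $3$ near $tv_0+z_R$.

Take $v=tv_0-z_R$ and $\rho$ small. Since comparisons vanish at $u$, every $x\in Q(v,\rho)$ has $r(x)=1$ and $r(x+2\ell z_R)=3$. The winner has moved down in $R$. By Step 2, (5) holds with $F=\{kz_R:0\le k\le2\ell\}$.

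**Step 5: Rules that satisfy CC.** Let $G$ be the antisymmetric matrix with
$$G_{12}=3,\quad G_{13}=-9,\quad G_{14}=-7,\quad G_{23}=-3,\quad G_{24}=5,\quad G_{34}=-7,$$
with $G_{ac}=5$ for $a\le4<c$, and with zero entries among the alternatives $5,\dots,m$. Take $v=\sum_{a<b}G_{ab}\kappa_{ab}$ and $\rho=1/q$.

Measure margins in units of $2\ell$. The margins of any $x\in Q(v,\rho)$ are then within $1/2$ of $G$. Adding $t\ell z_R$ raises $w_{ab}$ by $t$ whenever $a\succ_Rb$.

Consider the following $m+1$ paths. The first has direction $z_{R_0}$, where $R_0=[1\succ2\succ\dots\succ m]$, and runs from $x$ to $x'=x+4\ell z_{R_0}$. In addition, each alternative $a$ has a path of $t\ell$ steps in direction $z_{[a\succ b\succ\text{others}]}$, with its starting point, $b$, and $t$ given in the table. The margins shown are those at the starting point, up to the error $1/2$.

| $a$ | start | $b$ | $w_{ba}$ | $t$ | $\max_{c\ne a,b}w_{cb}$ |
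|---|---|---|---|---|---|
| $1$ | $x'$ | $3$ | $5$ | $4$ | $3$ |
| $2$ | $x'$ | $1$ | $7$ | $6$ | $5$ |
| $3$ | $x$ | $4$ | $7$ | $6$ | $5$ |
| $\ge4$ | $x$ | $2$ | $5$ | $4$ | $3$ |

Along the path for $a$, both $w_{ba}$ and all $w_{cb}$ with $c\neq a,b$ fall by $t$. So $b$ is the Condorcet winner at its end.

Suppose that all these paths avoid $V$. If $a$ won at the start of its path, then by Step 2 it would win at the end, contradicting CC. The last two rows therefore give $r(x)\in\{1,2\}$. Step 2 on the first path then gives $r(x')\in\{1,2\}$, which the first two rows exclude.

Hence one of the paths meets $V$. Their $O(\ell)$ displacements from $x$ do not depend on $x$, and they form the set $F$ in (5). This proves Theorem 3. $\square$
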